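\documentclass[11pt,british]{amsart}
\usepackage{babel,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\SU}{\operatorname{\textsl{SU}}}
\newcommand{\Un}{\operatorname{\textsl{U}}}
\newcommand{\Spin}{\operatorname{\textsl{Spin}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OO}{\mathbb O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tn}{\widetilde\nabla}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi--Yau structures with torsion in the octonions]%
{Calabi--Yau structures with torsion on six-dimensional submanifolds of the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
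The six-dimensional submanifolds of the octonions whose induced almost
Hermitian structure has a connection with totally skew-symmetric torsion and
holonomy in $\SU(3)$ are classified. No product structure, integrability or
completeness is assumed. They are the open parts of $S^6$, $S^3\times S^3$ and
$S^3\times\R^3$, together with the complex submanifolds lying in a hyperplane.
It is shown that constancy of the trace of the Ricci form of the torsion
connection already forces a submanifold to be on this list. The complex ones are
parametrized by pseudoholomorphic curves in $S^6$ and solutions of a linear
equation on them. The complete complex ones are exactly the examples of Calabi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A $\Spin(7)$-structure on an eight-manifold is given by a four-form $\Phi$
modelled on the Cayley form of the octonions $\OO=\R^8$. It induces an almost
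Hermitian structure on every oriented six-dimensional submanifold $M^6$, as Gray
\cite{Gr} showed in extending a construction of Calabi \cite{Cal} for
hypersurfaces of $\im\OO$. This structure is preserved by a connection $\tn$ with
totally skew-symmetric torsion exactly when its Nijenhuis tensor is totally
skew-symmetric \cite{FI}. On a complex manifold $\tn$ is the Bismut connection.
When the holonomy of $\tn$ lies in $\SU(3)$, the structure is called Calabi--Yau
with torsion (CYT). We use this name in the non-integrable case too.

Bryant \cite{Br} proved that a complex non-K\"ahler $M^6\subset\OO$ is ruled by
four-planes, and that such submanifolds depend on twelve functions of one
variable. If the ruling is parallel, $M^6$ is the product of a Cayley plane $Q$
and a minimal surface $S\subset Q^\perp$. Calabi's examples are the products with
$S\subset\R^3$. Ivanov and Mart\'\i n Cabrera \cite[Theorems 5.3, 5.4]{IM} proved
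that, among these products, the CYT ones are precisely those of Calabi. They also
found a non-integrable CYT structure on $S^3\times S^3\subset\OO$
\cite[Example 6.1]{IM}. Fei \cite{Fei} observed that every hypersurface of
$\im\OO$ with integrable structure carries a holomorphic volume form. The
Gray--Hervella classes of submanifolds of $\OO$ were studied by Hashimoto
\cite{Has}, and the extrinsically homogeneous submanifolds in \cite{HKMS}. Banaru
\cite{Ban} noted that the submanifolds with skew-symmetric Nijenhuis tensor have
type $\mathcal W_1\oplus\mathcal W_3$.

In the present paper we determine all CYT submanifolds of $\OO$. Compared with
\cite{IM}, we drop the assumptions that the ruling is parallel and that the
structure is integrable. We also weaken the holonomy condition to a scalar one.
The main result (Theorem~\ref{main}) says that, for a connected $M^6\subset\OO$
with skew-symmetric Nijenhuis tensor, the following are equivalent: the structure
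is CYT; the normal bundle is flat; the trace of the Ricci form of $\tn$ is
constant; $M^6$ is either a complex submanifold lying in a hyperplane, or an open
part of $S^6$, $S^3\times S^3$ or $S^3\times\R^3$.

In Section~\ref{sec3} we relate the holonomy of $\tn$ to the normal connection in
an arbitrary parallel $\Spin(7)$-manifold. In Section~\ref{sec4} we show that the
three homogeneous models are the only non-integrable submanifolds of $\OO$ on
which $\tn$ exists at all (Theorem~\ref{nonint}). Section~\ref{sec5} treats the
complex case. There we also describe the complex CYT submanifolds by
pseudoholomorphic curves in $S^6$ (Theorem~\ref{gauss}), and prove that the
complete ones are Calabi's products (Theorem~\ref{complete}). Without
completeness this last conclusion is false (Example~\ref{ex}).

We use Bryant's moving frames throughout. The ruling of a complex submanifold and
the normal form of its second fundamental form are due to him, and we rederive
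them to fix notation. The Gauss parametrization is taken from Dajczer and Gromoll
\cite{DG}. The comparison of sums of squared moduli of holomorphic functions goes
back to Calabi \cite{Cal53}; Umehara \cite{Um} applied it to K\"ahler--Einstein
submanifolds.

\section{General properties of the induced structure}\label{sec2}

Let $(M^8,\Phi)$ be a parallel $\Spin(7)$-manifold with Levi-Civita connection
$\nabla^8$, and extend the metric complex bilinearly. A \emph{$\Spin(7)$-frame}
consists of complex vectors $n,f_1,f_2,f_3$ which, with their conjugates, are dual
to forms $z_0,\dots,z_3,\bar z_0,\dots,\bar z_3$ such that
\[
\langle\cdot,\cdot\rangle=2\sum z_a\bar z_a,\qquad
\Phi=\tfrac12\Big(i\sum z_a\wedge\bar z_a\Big)^2
-4\re(z_0\wedge z_1\wedge z_2\wedge z_3).
\]
The opposite sign convention for $\Phi$ only replaces $J$ below by $-J$. The group
$\SU(4)$ carries $\Spin(7)$-frames to $\Spin(7)$-frames. The triple cross product
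is defined by $\langle P(X,Y,Z),V\rangle=\Phi(X,Y,Z,V)$. A four-plane is
\emph{Cayley} if $\Phi$ restricts to a unit volume form on it. Cayley planes are
closed under $P$, and their orthogonal complements are Cayley \cite{HL}.

Submanifolds are always smooth, connected, oriented and immersed. If $N_1,N_2$ is
an oriented orthonormal normal frame of $M^6\subset M^8$, the induced almost
complex structure is $JX=P(N_1,N_2,X)$. We call $M^6$ \emph{complex} if $J$ is
integrable. The group $\Spin(7)$ is transitive on oriented two-planes with
stabilizer $\Un(3)$. Hence there are local \emph{adapted} frames, that is,
$\Spin(7)$-frames with $n=(N_1-iN_2)/\sqrt2$. They are unique up to
$f\mapsto fg$, $n\mapsto(\det g)^{-1}n$ with $g\in\Un(3)$. The restrictions
$\zeta_j$ of $z_1,z_2,z_3$ to $M^6$ are $(1,0)$-forms, and we put
\[
\omega=i\sum\zeta_j\wedge\bar\zeta_j,\qquad
\Psi=\zeta_1\wedge\zeta_2\wedge\zeta_3=-\tfrac12(n\lrcorner\Phi)|_{M^6}.
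\]
Up to normalization, $\Psi$ is the local complex volume form of \cite{IM}.

Since the connection form takes values in $\mathfrak{spin}(7)$, we have Bryant's
equations \cite{Br}
\begin{equation}\label{frame}
\begin{aligned}
\nabla^8n&=i\rho\,n+\sum_j(\bar h_jf_j+\bar\theta_j\bar f_j),\\
\nabla^8f_k&=-h_kn-\bar\theta_k\bar n+\sum_j\kappa_{jk}f_j
-\sum_{j,l}\epsilon_{jkl}\theta_l\bar f_j .
\end{aligned}
\end{equation}
Here $\rho$ is real, $\kappa$ is skew-Hermitian and $\tr\kappa=-i\rho$. The normal
connection is $Dn=i\rho\,n$. For columns $\phi,\psi$ of three one-forms write
$(\phi\times\psi)_j=\sum\epsilon_{jkl}\phi_k\wedge\psi_l$, and put
$\xi=\zeta\times\zeta$. As $\nabla^8$ is torsion-free,
\begin{equation}\label{dzeta}
d\zeta=-\kappa\wedge\zeta-\bar\theta\times\bar\zeta,\qquad
\sum(h_j\wedge\zeta_j+\theta_j\wedge\bar\zeta_j)=0.
\end{equation}
By Cartan's lemma there are matrices $A,B,C$, with $A$ and $C$ symmetric, such that
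\[
h=A\zeta+B\bar\zeta,\qquad\theta=B^t\zeta+C\bar\zeta .
\]
The second fundamental form and the mean curvature vector are
\begin{equation}\label{alpha}
\alpha=-(\zeta^tA\zeta+2\zeta^tB\bar\zeta+\bar\zeta^tC\bar\zeta)\,n+\text{c.c.},
\qquad H=-\tfrac13(\tr B)\,n+\text{c.c.},
\end{equation}
where c.c.\ stands for the complex conjugate. At any given point $C$ can be made
diagonal by a change of adapted frame.

When $M^8=\OO$, differentiating the first line of \eqref{frame} gives
\begin{align}
dh+(\bar\kappa+i\rho)\wedge h&=-\theta\times\theta,\label{cod1}\\
d\theta+(\kappa+i\rho)\wedge\theta&=-h\times\bar\theta,\label{cod2}\\
i\,d\rho&=\sum(h_j\wedge\bar h_j+\theta_j\wedge\bar\theta_j).\label{ric}
\end{align}

We recall two known facts. First, $d\omega\wedge\omega=0$ on every submanifold of
a parallel $\Spin(7)$-manifold \cite{Gr}. Second, if the Nijenhuis tensor is
totally skew-symmetric, then $\tn$ is unique, and its torsion $T$ is the sum of
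$\pm Jd\omega$ and a form of type $(3,0)+(0,3)$ \cite{FI}.

\section{The torsion connection and the normal bundle}\label{sec3}

\begin{pro}\label{normal}
Let $M^6$ be a submanifold of a parallel $\Spin(7)$-manifold. Its Nijenhuis tensor
is totally skew-symmetric if and only if $B=\lambda I$ for a complex function
$\lambda$, that is,
\begin{equation}\label{g1}
\alpha(X,Y)+\alpha(JX,JY)=2\langle X,Y\rangle H .
\end{equation}
It vanishes if and only if, in addition, $\lambda=0$. Assume \eqref{g1}. Then:
\begin{itemize}
\item[a)] $\tn\Psi=i\rho\otimes\Psi$. Thus $M^6$ is CYT if and only if it has a
global parallel normal frame, and the Ricci form of $\tn$ is the normal curvature
$d\rho$.
\item[b)] If $J$ is integrable, holomorphic volume forms of constant length exist
locally if and only if the normal bundle is flat.
\item[c)] If $J$ is not integrable, the normal bundle is flat if and only if
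$DH=0$.
\end{itemize}
\end{pro}

\begin{proof}
By \eqref{dzeta},
\[
(d\zeta)^{0,2}=-(\bar B^t\bar\zeta)\times\bar\zeta
=-\tfrac12\big((\tr\bar B)I-\bar B\big)\bar\xi .
\]
The Nijenhuis tensor is totally skew-symmetric exactly when the matrix in this
formula is scalar, and it vanishes exactly when the matrix does. This proves the
first assertions.

Let $\nabla^0$ be the Hermitian connection with matrix $\kappa$. It differs from
the Levi-Civita connection of $M^6$ by a $\mathfrak u(3)^\perp$-valued form. Hence
$\tn_X-\nabla^0_X$ is the $\mathfrak u(3)$-component of $\frac12X\lrcorner T$, and
its complex trace is a multiple of $\langle X\lrcorner T,\omega\rangle$. This is
zero, because $T$ is primitive by the two facts recalled above. Therefore
$\tn\Psi=-\tr\kappa\otimes\Psi=i\rho\otimes\Psi$. So the isomorphism
$n\mapsto\Psi$ from the normal bundle to the canonical bundle preserves the
connections, which is a).

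Using \eqref{dzeta}, the symmetry of $C$ and
$\sum\bar\xi_j\wedge\xi_j=2\omega^2$, we find
\begin{equation}\label{dpsi}
d\Psi=i\rho\wedge\Psi-\bar\lambda\,\omega^2 .
\end{equation}
If $\lambda=0$ and $t$ is a real function, then $e^{it}\Psi$ is closed exactly when
$\rho=-dt$. This gives b).

Put $D\lambda=d\lambda+i\lambda\rho$, so that $DH=-(D\lambda)n+\text{c.c.}$
Differentiating \eqref{dpsi} gives
$\overline{D\lambda}\wedge\omega^2=i\,d\rho\wedge\Psi$. Thus $d\rho=0$ implies
$DH=0$. Conversely, a non-zero parallel normal field makes the normal bundle flat.
\end{proof}

We denote by $s$ the trace of the Ricci form $d\rho$ with respect to $\omega$. When
$J$ is integrable, \eqref{dpsi} shows that $i\rho$ is also the Chern connection of
the canonical bundle, so $s$ is the Chern scalar curvature. For $M^6\subset\OO$
with $B=\lambda I$, equation \eqref{ric} yields
\begin{equation}\label{s}
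s=|C|^2-|A|^2 .
\end{equation}

\section{Non-integrable structures on submanifolds of the octonions}\label{sec4}

Let $M^6\subset\OO$ satisfy $B=\lambda I$. Fix a point and an adapted frame in
which $C=\operatorname{diag}(c_1,c_2,c_3)$ at that point. Take the $(0,2)$-part of
\eqref{cod1} and the $(2,0)$-part of \eqref{cod2}. In view of \eqref{dzeta}, they
read
\begin{align}
(D\lambda)^{0,1}\wedge\bar\zeta-\bar\lambda A\bar\xi
&=-\operatorname{diag}(c_2c_3,\,c_3c_1,\,c_1c_2)\,\bar\xi,\label{k1}\\
(D\lambda)^{1,0}\wedge\zeta-\lambda C\xi
&=-(A\zeta)\times(\bar C\zeta).\label{k2}
\end{align}
These two equations are very restrictive when $\lambda\ne0$.

\begin{thm}\label{nonint}
The Nijenhuis tensor of $M^6\subset\OO$ is totally skew-symmetric and not
identically zero if and only if, up to a translation, $M^6$ is an open part of one
of the following:
\begin{itemize}
\item[i)] a round sphere $S^6(r)$ in a hyperplane;
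\item[ii)] $S^3(r_1)\times S^3(r_2)\subset Q\oplus Q^\perp$;
\item[iii)] $S^3(r)\times\R^3\subset Q\oplus Q^\perp$.
\end{itemize}
Here $Q$ is a Cayley plane and the radii are arbitrary. All these submanifolds are
CYT.
\end{thm}

\begin{proof}
For a $(1,0)$-form $\mu$, the column $\mu\wedge\zeta$ is a skew-symmetric matrix
times $\xi$, and this matrix vanishes only if $\mu=0$. Consider a point where
$\lambda\neq0$. The skew-symmetric and symmetric parts of \eqref{k1} give
$(D\lambda)^{0,1}=0$ and
\begin{equation}\label{ac}
A=\operatorname{diag}(a_1,a_2,a_3),\qquad
\bar\lambda a_j=c_kc_l\quad\text{for }\{j,k,l\}=\{1,2,3\}.
\end{equation}
The right hand side of \eqref{k2} is then a diagonal matrix times $\xi$, so
$(D\lambda)^{1,0}=0$ as well. Thus $|\lambda|$ is locally constant where it is
non-zero. By connectedness it is a non-zero constant, $DH=0$ on $M^6$, and
$d\rho=0$.

Now \eqref{ric} becomes $\sum(|a_j|^2-|c_j|^2)\zeta_j\wedge\bar\zeta_j=0$.
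Together with \eqref{ac} this gives $|\lambda||c_j|=|c_k||c_l|$. So either all the
$c_j$ vanish, or all have modulus $|\lambda|$. By continuity the same alternative
holds at every point. In the first case $A=C=0$, so $M^6$ is totally umbilic with
$H\ne0$, and we obtain i).

Consider the second case. The change $f_j\mapsto e^{it_j}f_j$ multiplies $a_j$,
$c_j$ and $\lambda$ by $e^{i(t+2t_j)}$, $e^{i(t-2t_j)}$ and $e^{it}$ respectively,
where $t=t_1+t_2+t_3$. At a given point we first make the $c_j$ equal. Then the
$a_j$ are equal by \eqref{ac}, and a common phase makes $a_j=c_j$. Now \eqref{ac}
forces $A=C=\bar\lambda I$. Write $\sqrt2\,\zeta_j=x_j+iy_j$. Formula \eqref{alpha}
becomes
\[
\alpha=\Big(\sum x_j^2\Big)\eta_1+\Big(\sum y_j^2\Big)\eta_2,\qquad
\eta_1=-2\sqrt2\,(\re\lambda)N_1,\quad\eta_2=-2\sqrt2\,(\im\lambda)N_2 .
\]
The principal normals $\eta_1,\eta_2$ are orthogonal, and their sum is $2H\neq0$.
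They are therefore distinct, and locally they and their three-dimensional
eigendistributions $E_1,E_2$ are smooth.

For $X,Y\in E_j$ and $Z\in E_k$ with $j\ne k$, the Codazzi equation gives
\[
D_X\eta_j=0,\qquad
\langle\nabla_XY,Z\rangle(\eta_j-\eta_k)=\langle X,Y\rangle D_Z\eta_j .
\]
Since $\eta_1+\eta_2$ is parallel, the first identity shows that both $\eta_j$ are
parallel. The second then shows that both $E_j$ are totally geodesic, hence
parallel. Choose $j$ with $\eta_j\neq0$. It follows that $Q=E_j\oplus\R\eta_j$ is a
constant four-plane. It is spanned by the real parts, or by the imaginary parts,
of $n,f_1,f_2,f_3$, so it is Cayley. Locally $M^6$ is thus the product of totally
umbilic hypersurfaces of $Q$ and $Q^\perp$, the first of which is a sphere. This is
ii) or iii). Each model is determined by any of its open subsets, so a single
model contains all of $M^6$.

Conversely, i) clearly satisfies \eqref{g1}. In ii) and iii) choose the normal
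frame with one vector in $Q$ and the other in $Q^\perp$. As $Q$ and $Q^\perp$ are
closed under $P$, the structure $J$ interchanges the tangent spaces of the two
factors, and \eqref{g1} follows. In all three cases $H\ne0$ and there is a global
parallel normal frame. Proposition~\ref{normal} completes the proof.
\end{proof}

\section{Holomorphic complex volume form}\label{sec5}

Let $x:M^6\to\OO$ be complex, so that $B=0$. Then $M^6$ is minimal, hence real
analytic. If $C\equiv0$, then $\theta=0$, and \eqref{frame} shows that the span of
$n,f_1,f_2,f_3$ is constant. In this case $M^6$ is a holomorphic hypersurface of
$\C^4$ and is K\"ahler. Otherwise the open set $\mathcal U=\{C\ne0\}$ is dense.

\subsection{The curvature along the ruling}

By \eqref{k1}, $C$ has rank one on $\mathcal U$. Choose local adapted frames with
$\theta_1=c\bar\zeta_1$ and $\theta_2=\theta_3=0$. In this subsection $j,l$ run
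over $2,3$, and $\epsilon_{23}=-\epsilon_{32}=1$.

Equation \eqref{k2} says that $h\times\bar\theta=0$, that is, $h_j\wedge\zeta_1=0$.
Then \eqref{cod2} gives $\kappa_{j1}\wedge\bar\zeta_1=0$. Consequently
\begin{equation}\label{nf}
h_1=a\zeta_1+\sum b_j\zeta_j,\qquad h_j=b_j\zeta_1,\qquad\kappa_{1j}=u_j\zeta_1
\end{equation}
for some functions $a$, $b=(b_2,b_3)$ and $u=(u_2,u_3)$. By \eqref{s} and
\eqref{frame},
\begin{gather}
s=|c|^2-|a|^2-2|b|^2,\label{s2}\\
df_l=(u_lf_1-b_ln)\zeta_1+\sum_j(\kappa_{jl}f_j-\epsilon_{jl}\theta_1\bar f_j).
\label{df}
\end{gather}
By \eqref{dzeta} the equation $\zeta_1=0$ defines a foliation. Its tangent plane
$Q$, spanned by the real and imaginary parts of $f_2,f_3$, is Cayley, and by
\eqref{df} it is constant along each leaf. The leaves are thus open parts of affine
four-planes. This is Bryant's asymptotic ruling. It is parallel exactly when
$b=u=0$ identically.

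We now compute $s$ along a leaf. For $q=(q_2,q_3)\in\C^2$ write
$b\cdot q=\sum b_jq_j$.

\begin{pro}\label{leaf}
Let $p\in\mathcal U$, and evaluate $b,c,u$ and the frame at $p$. For small $q$, let
$p_q$ be the point of the leaf through $p$ with position
$x(p)+\sum(q_jf_j+\bar q_j\bar f_j)$. Then
\begin{align}
m\,|C|^2(p_q)&=|c|^2,\label{Cm}\\
m^3s(p_q)&=|c|^2m^2-2m|\beta|^2-|G|^2.\label{sm}
\end{align}
Here
\begin{gather*}
m=|b\cdot q|^2+|1+u\cdot q|^2,\qquad
\beta_j=b_j+\delta\sum_l\epsilon_{jl}q_l,\qquad\delta=b_2u_3-b_3u_2,\\
G=G_0(q)+\bar c\Big(\sum\epsilon_{jl}b_j\bar q_l+\delta|q|^2\Big),
\end{gather*}
and $G_0$ is a holomorphic polynomial of degree at most two.
\end{pro}

\begin{proof}
Restrict the frame and all the forms to a small surface $\Sigma$ through $p$,
transverse to the leaves. Then $\zeta_1,\bar\zeta_1$ is a coframe on $\Sigma$, and
$X=x+\sum(q_jf_j+\bar q_j\bar f_j)$ parametrizes $M^6$ near $p$ by an open subset
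of $\Sigma\times\C^2$. From \eqref{df},
\[
dX=v\zeta_1+\sum\tilde\zeta_jf_j+\text{c.c.},
\]
where
\begin{gather*}
v=v_0n+v_1f_1,\qquad v_0=-b\cdot q,\qquad v_1=1+u\cdot q,\\
\tilde\zeta_j=dq_j+\zeta_j
+\sum_l(\kappa_{jl}q_l-\bar c\,\epsilon_{jl}\bar q_l\zeta_1).
\end{gather*}
Note that $m=|v_0|^2+|v_1|^2$. The frame
\[
\tilde n=m^{-1/2}(\bar v_1n-\bar v_0f_1),\qquad
\tilde f_1=m^{-1/2}v,\qquad\tilde f_j=f_j
\]
differs from $(n,f)$ by an element of $\SU(2)\subset\SU(4)$. It is therefore an
adapted frame along $X$, with coframe $\tilde\zeta_1=m^{1/2}\zeta_1$,
$\tilde\zeta_2$, $\tilde\zeta_3$. By \eqref{frame} it has $\tilde\theta=\theta$.
So \eqref{nf} applies to it and $\tilde c=m^{-1/2}c$, which proves \eqref{Cm}.

Next,
\begin{align*}
m\tilde h_1&=-\langle dv,\,v_1\bar n-v_0\bar f_1\rangle\\
&=v_0\,dv_1-v_1\,dv_0+v_1^2h_1+v_0^2\bar h_1+v_0v_1(\kappa_{11}-i\rho).
\end{align*}
The coefficient of $dq_j$ in this expression is $v_0u_j+v_1b_j=\beta_j$. Replacing
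$dq_j$ by means of the formula for $\tilde\zeta_j$, we obtain
\[
m\tilde h_1=\sum\beta_j\tilde\zeta_j
+\bar c\Big(\sum\epsilon_{jl}\beta_j\bar q_l\Big)\zeta_1+\chi .
\]
Here $\chi$ is a one-form on $\Sigma$ whose coefficients are holomorphic
polynomials in $q$ of degree at most two. Let $G_0$ be its $\zeta_1$-coefficient.
Comparison with \eqref{nf} gives $\tilde b=\beta/m$ and $\tilde a=G/m^{3/2}$. Now
\eqref{sm} follows from \eqref{s2}.
\end{proof}

\begin{pro}\label{bzero}
If $s$ is constant, then $b=0$ on $\mathcal U$. If the constant is not zero, then
also $u=0$ on $\mathcal U$.
\end{pro}

\begin{proof}
When $s$ is constant, \eqref{sm} is an identity in the polynomial ring
$\C[q,\bar q]$, and its right hand side has degree at most four. If $(b,u)\ne0$ at
$p$, then $m^3$ has degree six, so $s=0$. This proves the second assertion, and
reduces the first to the case $s=0$.

Suppose that $s=0$ and $b\ne0$ at $p$. The homogenization of $m$ is a sum of
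squares of real linear forms, at least three of which are independent. Hence $m$ is
irreducible. By \eqref{sm} it divides $G\bar G$, and since it is real it divides
$G$. So $G=\mu m$ for a constant $\mu$. Setting $q=0$ in \eqref{sm} gives
$|c|^2-|\mu|^2=2|b|^2$, so $|\mu|<|c|$.

Compare in $G=\mu m$ the terms of bidegree $(0,1)$ and $(1,1)$ in $(q,\bar q)$:
\[
\bar c\sum_j\epsilon_{jl}b_j=\mu\bar u_l,\qquad
\bar c\,\delta|q|^2=\mu\big(|b\cdot q|^2+|u\cdot q|^2\big).
\]
The first relation gives $|c||b|=|\mu||u|$, whence $\mu\ne0$ and $|u|>|b|$. The
second says that the $2\times2$ matrix with rows $b$ and $u$ is a multiple of a
unitary matrix, whence $|u|=|b|$. This is a contradiction.
\end{proof}

\subsection{Two rigidity lemmas}

It remains to exclude a non-zero constant $s$ for products and for K\"ahler
submanifolds. We use the following principle \cite{Cal53}:
\begin{itemize}
\item[$(*)$] If $\sum|\phi_j|^2=\sum|\psi_k|^2$ for two finite families of
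holomorphic functions on a domain, then the families have the same linear span.
\end{itemize}
Indeed, polarization gives
$\sum\phi_j(z)\overline{\phi_j(w)}=\sum\psi_k(z)\overline{\psi_k(w)}$. As $w$
varies, the two sides span the same spaces as the $\phi_j$ and the $\psi_k$
respectively.

\begin{lem}\label{surf}
A minimal surface in $\R^4$ cannot have constant non-zero normal curvature.
\end{lem}

\begin{proof}
Near a generic point the Weierstrass representation provides holomorphic functions
$\phi\ne0$, $g_1$, $g_2$ such that the metric is $E|dz|^2$, with
$E=|\phi|^2(1+|g_1|^2)(1+|g_2|^2)$, and the normal curvature is
\[
\pm\frac2E\left(\frac{|g_1'|^2}{(1+|g_1|^2)^2}
-\frac{|g_2'|^2}{(1+|g_2|^2)^2}\right)
\]
(see \cite{HO}). Suppose this is a non-zero constant. After interchanging $g_1$ and
$g_2$ if necessary, there is a constant $t>0$ with
\[
|g_1'|^2(1+|g_2|^2)^2
=|g_2'|^2(1+|g_1|^2)^2+t|\phi|^2(1+|g_1|^2)^3(1+|g_2|^2)^3 .
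\]
In particular $g_1$ is not constant. By $(*)$, the four independent functions
$\phi,\phi g_1,\phi g_1^2,\phi g_1^3$ lie in the span of $g_1',g_1'g_2,g_1'g_2^2$.
This is impossible.
\end{proof}

\begin{lem}\label{hyp}
A holomorphic hypersurface of $\C^{d+1}$ whose second fundamental form has constant
length is totally geodesic.
\end{lem}

\begin{proof}
Suppose the length is a non-zero constant. Work near a point where the second
fundamental form has locally constant complex rank $r\ge1$. Choose unitary
coordinates centred there in which the hypersurface is a graph
$z_0=F(z_1,\dots,z_d)$ with $dF(0)=0$. Put $p=(\partial_jF)$,
$L=(\partial_j\partial_kF)$ and $W=1+|p|^2$. We may assume that $\ker L(0)$ is
spanned by $e_{r+1},\dots,e_d$.

Up to a constant factor, the induced squared norm of a $(1,0)$-form $\mu$ is
\[
|\mu|^2-W^{-1}|\mu\cdot\bar p|^2=W^{-1}\sum_X|\mu(X)|^2,
\]
where $X$ runs over the vectors $e_j$ and $p_je_k-p_ke_j$, $j<k$. The normal
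component of $e_0$ has squared norm $W^{-1}$. So the hypothesis reads
\begin{equation}\label{LW}
\sum_{X,Y}|L(X,Y)|^2=W^2|L|^2-2W|L\bar p|^2+|L(\bar p,\bar p)|^2=tW^3
\end{equation}
with a constant $t>0$. By $(*)$, every entry of $L$ is a polynomial in $p$.

Let $Z$ be a holomorphic vector field in $\ker L$. Then $\partial_Zp=LZ=0$, so
$\partial_ZL=0$, and
\[
L\,\partial_jZ=-(\partial_jL)Z=-(\partial_ZL)e_j=0 .
\]
Hence $\ker L$ is a constant subspace. It follows that $p_j\equiv0$ for $j>r$, that
$L$ is an $r\times r$ block, and that $p_1,\dots,p_r$ are independent functions.

Thus \eqref{LW} is a polynomial identity in $p,\bar p\in\C^r$. The real irreducible
polynomial $W$ divides $|L(\bar p,\bar p)|^2$, so it divides $L(\bar p,\bar p)$.
This means that, for each $p\neq0$, the quadratic form $L(p)$ vanishes on the affine
hyperplane $\{w:1+p\cdot w=0\}$. By homogeneity $L(p)=0$, contrary to $r\geq1$.
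\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $M^6\subset\OO$ be a submanifold with totally skew-symmetric Nijenhuis tensor.
The following conditions are equivalent:
\begin{itemize}
\item[a)] the holonomy of $\tn$ is contained in $\SU(3)$;
\item[b)] the normal bundle is flat;
\item[c)] the trace $s$ of the Ricci form of $\tn$ is constant;
\item[d)] either $M^6$ is complex and lies in an affine hyperplane, or it is an
open part of one of the models $S^6$, $S^3\times S^3$, $S^3\times\R^3$ of
Theorem~\ref{nonint}.
\end{itemize}
In particular, a complex submanifold of $\OO$ has local holomorphic volume forms of
constant length if and only if it lies in a hyperplane. In that case such a form
exists globally and is parallel for the Bismut connection.
\end{thm}

\begin{proof}
An oriented hypersurface of a hyperplane has a global parallel normal frame. So
Proposition~\ref{normal} and Theorem~\ref{nonint} give
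d)$\Rightarrow$a)$\Rightarrow$b)$\Rightarrow$c).

Assume c). If $J$ is not integrable, then d) holds by Theorem~\ref{nonint}. If $J$
is integrable and $C\equiv0$, then $M^6$ is a holomorphic hypersurface of $\C^4$
with $|A|^2=-s$ constant. By Lemma~\ref{hyp} it is an open part of a six-plane.

In the remaining case we work on $\mathcal U$. By Proposition~\ref{bzero}, $b=0$.
Then \eqref{ric} gives $d\rho=s\,i\zeta_1\wedge\bar\zeta_1$. If $s\ne0$, then also
$u=0$. In that case $M^6$ is locally $S\times Q$, where $S\subset Q^\perp$ is a
minimal surface with normal curvature $\pm s$. Lemma~\ref{surf} excludes this.
Hence $s=0$ and $|a|=|c|\ne0$.

The change $(n,f_2)\mapsto(e^{-it}n,e^{it}f_2)$ multiplies both $a$ and $c$ by
$e^{it}$, so locally we can arrange $c=\bar a$. Then \eqref{alpha} becomes
\begin{equation}\label{rank2}
\alpha=-\sqrt2\,(a\zeta_1^2+\bar a\bar\zeta_1^2)N_1 .
\end{equation}
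The shape operator of $N_2$ vanishes, and the shape operator $\mathcal A$ of $N_1$
has rank two. The $N_2$-component of the Codazzi equation is
$\rho(X)\mathcal AY=\rho(Y)\mathcal AX$, which forces $\rho=0$. Thus $N_2$ is
constant, and an open subset of $M^6$ lies in a hyperplane. By analyticity all of
$M^6$ does. This proves d).

The last assertions follow from Proposition~\ref{normal} and \eqref{dpsi}.
\end{proof}

We now make the complex case explicit. Fix a unit vector $e$ and let
$\R^7=e^\perp$. The formula $J_\nu=P(\nu,e,\cdot)$ defines the standard almost
complex structure of $S^6\subset\R^7$. Its pseudoholomorphic curves are minimal
surfaces \cite{Br}. For a surface $\nu:\Sigma\to S^6$, let $T^\perp\Sigma$ be the
normal bundle in $S^6$, and let $\mathcal A_w$ be the shape operator of
$w\in T^\perp\Sigma$. We write $\Delta$ for the trace of the Hessian on $\Sigma$.

\begin{thm}\label{gauss}
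Let $\nu:\Sigma\to S^6$ be an immersed pseudoholomorphic curve, and let $\gamma$ be
a real function on $\Sigma$ with $\Delta\gamma+2\gamma=0$. Then
\begin{equation}\label{gp}
X:T^\perp\Sigma\to\R^7,\qquad X(w)=\gamma\nu+\nabla\gamma+w,
\end{equation}
is a complex non-K\"ahler CYT submanifold on the open set where
\[
R_w=\operatorname{Hess}\gamma+\gamma I-\mathcal A_w\neq0 .
\]
Conversely, let $M^6\subset\OO$ be a complex CYT submanifold which is not totally
geodesic. Up to a translation, $M^6$ has the form \eqref{gp}, for some $e$, near
every point of the dense open set where $\alpha\neq0$. The ruling is parallel
exactly when $\Sigma$ is totally geodesic.
\end{thm}

\begin{proof}
For a hypersurface of $\R^7$ with Gauss map $\nu$, take $N_1=\nu$ and $N_2=e$, so
that $J=J_\nu$. By \eqref{alpha}, the condition $B=0$ is Calabi's condition
$d\nu\circ J=-J\circ d\nu$.

Consider \eqref{gp} for a pseudoholomorphic $\Sigma$ and an arbitrary function
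$\gamma$. The differential $dX$ is the identity on vertical vectors. It sends the
horizontal lift of $Y\in T\Sigma$ to $R_wY$ modulo $T^\perp\Sigma$. So $X$ is an
immersion exactly where $R_w$ is invertible, and there its Gauss map is $\nu$. As
an endomorphism of the tangent space $T\Sigma\oplus T^\perp\Sigma$, we have
$d\nu=R_w^{-1}\oplus0$. Both summands are $J$-invariant. A symmetric endomorphism of
$T\Sigma$ anticommutes with $J$ if and only if it is trace-free. Since
$\tr\mathcal A_w=0$, the immersion is complex if and only if
$\Delta\gamma+2\gamma=0$. In that case $R_w$ is invertible as soon as it is
non-zero. The submanifold is CYT by Theorem~\ref{main}. It is not K\"ahler, because
$\alpha\ne0$ and $s=0$ give $C\ne0$.

For the converse, Theorem~\ref{main} lets us assume $M^6\subset\R^7$. As $s=0$, the
set where $\alpha\neq0$ is $\mathcal U$. By \eqref{rank2}, $d\nu$ has rank two
there, and its image is $J$-invariant. So $\nu$ is locally a submersion onto a
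pseudoholomorphic curve $\Sigma$. The support function $\gamma=\langle x,\nu\rangle$
satisfies $d\gamma=\langle x,d\nu\rangle$. It therefore descends to $\Sigma$, and
$\nabla\gamma$ is the component of $x$ tangent to $\Sigma$. Hence $x=X\circ w$ for a
map $w$ into $T^\perp\Sigma$. This map is a local diffeomorphism because $x$ is an
immersion. The first part now gives $\Delta\gamma+2\gamma=0$.

Finally, the ruling planes are the fibres of $T^\perp\Sigma$. They are constant
exactly when $\Sigma$ lies in a great two-sphere.
\end{proof}

\subsection{Application to Calabi and Bryant examples}

The hypothesis of parallel ruling made in \cite{IM} turns out to be automatic in
two global situations.

\begin{thm}\label{complete}
\begin{itemize}
\item[a)] Up to translations, the complete CYT submanifolds of $\OO$ are the three
models of Theorem~\ref{nonint} and Calabi's products $S\times Q$. Here $Q$ is a
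Cayley plane and $S$ is a complete minimal surface in a three-plane of $Q^\perp$.
\item[b)] Every compact complex non-K\"ahler submanifold of a flat torus
$\OO/\Lambda$ is covered by one of Bryant's products $S\times Q$, with
$S\subset Q^\perp$ minimal. It is CYT if and only if $S$ lies in a three-plane.
\end{itemize}
\end{thm}

\begin{proof}
The three models are simply connected, so a complete open part of one of them is
the whole model. A six-plane is a Calabi product, and Calabi's products are complex
\cite{Cal} and hence CYT. It remains to consider a complete complex $M^6$ with
$\mathcal U\neq\emptyset$.

Let $p\in\mathcal U$ and $q\in\C^2$. The curve $\sigma(t)=p_{tq}$ is a geodesic, so
it extends to all $t\in\R$. By analyticity $x\circ\sigma$ is a straight line, and
\eqref{Cm} persists:
\begin{equation}\label{line}
m(tq)\,|C|^2(\sigma(t))=|c|^2\ne0\qquad\text{for all }t\in\R .
\end{equation}
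We claim that $b=u=0$ at $p$ in both situations.

In a), we have $b=0$ by Proposition~\ref{bzero}. If $u\ne0$, choose $q$ with
$u\cdot q=-1$. Then $m(q)=0$, contradicting \eqref{line}.

In b), suppose $(b,u)\neq0$, and choose $q$ with $(b\cdot q,u\cdot q)\ne0$. By
\eqref{line}, $|C|^2(\sigma(t))\to0$ as $t\to\infty$. Let $d$ and $d_0$ be the
distances in $M^6$ and in the torus. By compactness there is $\varepsilon_0>0$ such
that
\[
d_0(x(y),x(y'))\le d(y,y')\le2d_0(x(y),x(y'))
\qquad\text{whenever }d(y,y')\le\varepsilon_0 .
\]
Let $0<\varepsilon<\varepsilon_0/2$. Again by compactness, there are arbitrarily
large $\tau$ such that $d(\sigma(t),\sigma(t+\tau))<\varepsilon$ for some $t$. The
distance between $x(\sigma(t))$ and $x(\sigma(t+\tau))$ does not depend on $t$. So
$d(\sigma(t),\sigma(t+\tau))$ never takes a value in
$[2\varepsilon,\varepsilon_0]$, and by continuity it is always less than
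$2\varepsilon$. In particular $d(p,\sigma(\tau))<2\varepsilon$. Since $\varepsilon$
is arbitrary, this contradicts $C(p)\ne0$. The claim is proved.

Thus $Q$ is locally constant on $\mathcal U$. In case b) pass to the universal
cover, which is a complete submanifold of $\OO$. By analyticity, one fixed Cayley
plane $Q$ is tangent to the submanifold everywhere. Its constant vector fields are
complete, and their flows split the submanifold as $S\times Q$, with
$S=x^{-1}(Q^\perp)$ complete and minimal. Such a product lies in a hyperplane
exactly when $S$ lies in a three-plane. In that case its normal frame is invariant
under all orientation-preserving deck transformations, since these cover
translations. Theorem~\ref{main} and Proposition~\ref{normal} finish the proof.
\end{proof}

\section{Examples}

\begin{example}\label{ex}
Write $\R^7=\R\oplus\C^3$ so that the associative three-form is
$dr\wedge\omega_0+\re(dz_1\wedge dz_2\wedge dz_3)$, where $\omega_0$ is the K\"ahler
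form of $\C^3$. The torus
\[
\nu=3^{-1/2}(0,e^{it_1},e^{it_2},e^{it_3}),\qquad t_1+t_2+t_3=0,
\]
is the link of a special Lagrangian cone \cite{HL}. It is therefore a
pseudoholomorphic curve in $S^6$. With $\gamma=0$, formula \eqref{gp} gives
\[
X=\big(r,\ e^{it_1}(y_1+iy_0),\ e^{it_2}(y_2+iy_0),\ e^{it_3}(y_3+iy_0)\big),
\qquad y_1+y_2+y_3=0,
\]
with $r$ and the $y_j$ real. The quadratic form of $R_w$ is
$3^{-1/2}\sum_{j=1}^3y_j\,dt_j^2$, which vanishes only when $y_1=y_2=y_3=0$. Away
from this set $X$ is a complex non-K\"ahler CYT submanifold of $\OO$. The torus is
nowhere totally geodesic, so no open part of $X$ is one of Calabi's products.
Completeness thus cannot be omitted from Theorem~\ref{complete}\,a).
\end{example}

\begin{rem}
The rigidity above depends on the flatness of $\OO$. Take any real analytic balanced
Hermitian threefold with a holomorphic volume form of constant length. Its
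$\SU(3)$-structure is half-flat. Every real analytic half-flat structure is induced
on a hypersurface of a parallel $G_2$-manifold $Y^7$ \cite{Hit,Br2}. So the
threefold is a CYT submanifold of the parallel $\Spin(7)$-manifold $Y^7\times\R$.
For general ambient spaces the criterion of Proposition~\ref{normal} therefore
cannot be reduced to a list like that of Theorem~\ref{main}.
\end{rem}

\end{document}
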